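\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\FLa}{\mathrm{FL}_{\mathrm{as}}}
\newcommand{\Sa}{\Sigma_{\mathrm{as}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[Nodal intersections and recurrence]{Nodal intersections, geometric control and recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Toth and Zelditch that, on an asymmetric hypersurface $H$ crossed by almost every geodesic, the $L^2(H)$ norms of Laplace eigenfunctions are bounded below outside a set of arbitrarily small upper density. The proof applies Green's formula and Poincar\'e recurrence to a single defect measure on $M\times M$, and uses no Fourier integral operators. It also gives a density bound for an arbitrary hypersurface. In the real analytic case we deduce the nodal bound $\hcal^{m-2}(\ncal_{\phi_j}\cap H)\le A\lambda_j$, with one constant $A$, along a subsequence of density one.
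\end{abstract}

\maketitle

The subject of this article is the size of the intersection of the nodal set of a Laplace eigenfunction with a fixed submanifold $H$. Toth and Zelditch \cite{TZ21} bounded it in two steps. They showed that it grows at most linearly in the frequency, provided the eigenfunction is not too small on $H$. They then gave a condition on the geodesic flow under which few eigenfunctions are small on a hypersurface. We give simpler proofs of both steps, and use no result of \cite{TZ21} in doing so.

Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $m\ge2$ without boundary, and $\{\phi_j\}_{j\ge0}$ is any real orthonormal basis of eigenfunctions,
$$-\Delta\phi_j=\lambda_j^2\phi_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots.$$
We write $\ncal_{\phi_j}=\{\phi_j=0\}$, and $\hcal^k$ for $k$-dimensional Hausdorff measure, so that $\hcal^0$ counts points. Submanifolds are embedded. The upper and lower densities of a set $\scal$ of indices, $\overline D(\scal)$ and $\underline D(\scal)$, are the upper and lower limits of $X^{-1}\#\{j\in\scal:j<X\}$ as $X\to\infty$.

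In the terminology of \cite{TZ09,TZ21}, a compact submanifold $H$ is {\it $\scal$-good} if $\max_H|\phi_j|\ge e^{-a\lambda_j}$ for some $a>0$ and all $j\in\scal$. The first step is the following.

\begin{theo}\label{NODAL}
Let $(M,g)$ be real analytic, let $H\subset M$ be a connected real analytic submanifold of dimension $d\ge1$, and let $K\subset H$ be compact. There is a constant $C$ such that, for all $a>0$ and $j\ge1$,
$$\max_K|\phi_j|\ge e^{-a\lambda_j}\quad\Longrightarrow\quad \hcal^{d-1}(\ncal_{\phi_j}\cap K)\le C(1+a)\lambda_j.$$
\end{theo}

The cases $d=1$ and $d=m-1$ are the bounds for good curves and good hypersurfaces in \cite[Theorems 0.2, 0.3]{TZ21}, with the dependence on the goodness exponent made explicit. (We use the numbering of the arXiv version.)

\subsection{A dynamical criterion for goodness}

Let $H$ be a smooth hypersurface. Let $G^t$ be the geodesic flow and $\mu_L$ the Liouville probability measure on $S^*M$. The set $S^*_HM\setminus S^*H$ consists of the unit covectors based on $H$ whose geodesics cross $H$ transversally. The reflection $r_H$ acts on it by reversing the normal component.

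\begin{defn}\label{ASYM}
A covector $\rho\in S^*_HM\setminus S^*H$ is symmetric if there is $t\ne0$ such that
\begin{equation}\label{SYM}
G^t\rho\in S^*_HM\setminus S^*H\quad\text{and}\quad G^tr_H\rho=r_HG^t\rho.
\end{equation}
The hypersurface $H$ is asymmetric if the symmetric covectors have measure zero in $S^*_HM$.
\end{defn}

This is the condition of \cite{TZ13} and \cite[Definition 4.1]{TZ21}, written without return times as in \cite{DZ}; see Section \ref{FLOWSECT}. Put
$$\FL(H)=\{G^t\rho:\ t\in\R,\ \rho\in S^*_HM\setminus S^*H\},$$
and let $\FLa(H)\subset\FL(H)$ be the subset obtained by allowing only those $\rho$ which are not symmetric. The geometric control condition of \cite{TZ21} is
\begin{equation}\label{GC}
H\text{ is asymmetric}\quad\text{and}\quad\mu_L(\FL(H))=1.
\end{equation}
It implies $\mu_L(\FLa(H))=1$, since the flowout of a null subset of $S^*_HM$ is null. Our argument gives a bound whether or not \eqref{GC} holds.

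\begin{theo}\label{CONTROL}
For every $C^\infty$ metric $g$ and every $C^\infty$ hypersurface $H\subset M$, closed or not,
$$\lim_{\ep\to0}\ \overline D\big(\{j:\|\phi_j\|_{L^2(H)}<\ep\}\big)\le1-\mu_L(\FLa(H)).$$
\end{theo}

Under \eqref{GC} the right side is zero, and we immediately obtain \cite[Theorems 0.5, 0.6]{TZ21}.

\begin{cor}\label{LOWER}
Assume \eqref{GC}.
\begin{enumerate}
\item If $\|\phi_j\|_{L^2(H)}\to0$ along $\scal$, then $\scal$ has density zero.
\item For every $\delta>0$ there are $C(\delta)>0$ and a set $\scal(\delta)$ with $\underline D(\scal(\delta))\ge1-\delta$ such that $\|\phi_j\|_{L^2(H)}\ge C(\delta)$ for $j\in\scal(\delta)$.
\end{enumerate}
\end{cor}

In (2) the density is a lower density, which is also what the Chebyshev argument of \cite{TZ21} provides.

\subsection{The main result on nodal intersections}

The two theorems combine as follows.

\begin{theo}\label{MAIN}
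Let $(M,g)$ be real analytic and let $H$ be a compact connected real analytic hypersurface satisfying \eqref{GC}. There are a constant $A=A(M,g,H)$ and a set $\scal$ of density one such that $H$ is $\scal$-good and
$$\hcal^{m-2}(\ncal_{\phi_j}\cap H)\le A\lambda_j,\qquad j\in\scal.$$
In particular, if $m=2$ and $j\in\scal$, then $\phi_j$ has at most $A\lambda_j$ zeros on the curve $H$.
\end{theo}

\begin{proof}
Let $\scal=\{j\ge1:\max_H|\phi_j|\ge e^{-\lambda_j}\}$. Its complement has density zero by Corollary \ref{LOWER}(1). Apply Theorem \ref{NODAL} with $K=H$ and $a=1$.
\end{proof}

This contains \cite[Theorems 0.7, 0.8]{TZ21}, which are stated for density $1-\delta$ with a constant depending on $\delta$. Taking $K=\overline H$, the same proof covers a relatively compact open piece $H$ of a connected analytic hypersurface, such as an arc.

\subsection{The method and related results}

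The difficulty in Corollary \ref{LOWER} is that the waves crossing $H$ at $\rho$ and at $r_H\rho$ may cancel on $H$. In \cite{TZ21} this is handled by the method of \cite{TZ13}. An operator built from the restriction map is cut off from tangential and conormal directions, averaged under the wave group, and split into a pseudodifferential part and a Fourier integral part. The latter is removed by a second time average and a local Weyl law for Fourier integral operators, and the former is bounded below by G\aa rding and Chebyshev inequalities. Dyatlov and Zworski \cite{DZ} gave a shorter treatment of the splitting and of the cross term in their proof of quantum ergodic restriction. It still requires a parametrix for the propagator, Fourier integral operators and long time averages.

We work instead with the kernel $\sum\phi_j(x)\phi_j(y)$ of the projection onto the eigenfunctions that are small on $H$. It solves $\Delta_xu=\Delta_yu$, so its defect measure is a finite invariant measure on pairs of covectors. The kernel is small on $H\times M$, so by Green's formula this measure has the same flux through the pairs $(\rho,\rho)$ as through the pairs $(r_H\rho,\rho)$. By Poincar\'e recurrence, almost every pair of the second kind flows to another such pair, and this is exactly \eqref{SYM}. Thus the diagonal over $\FLa(H)$ carries no mass. The Cauchy--Schwarz inequality then bounds the rank of the projection.

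The individual tools are known. Commutator identities of Rellich type were used to study boundary values of eigenfunctions by G\'erard--Leichtnam \cite{GL} and Burq \cite{Bu}, and on interior hypersurfaces in \cite{CTZ,CGT}. The flux of a defect measure through a hypersurface appears in \cite{CGT,TZ21}. Canzani and Galkowski \cite{CG} combined defect measures with Poincar\'e recurrence to bound averages of eigenfunctions. Our last step is a quantitative form of the familiar fact that sequences with mutually singular defect measures are asymptotically orthogonal (cf.\ \cite{Ge}). What we have not seen elsewhere is the application of these tools to the projection kernel, which turns asymmetry into a statement about recurrence.

The proof of Theorem \ref{NODAL} follows the scheme of Donnelly--Fefferman \cite{DF} and Lin \cite{Lin}: continue analytically, count zeros on lines, and integrate. We arrange it so that one lemma in one complex variable replaces the pluripotential theory and the geodesic Crofton formula of \cite{TZ21}.

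Our results say nothing about sequences of density zero. For joint eigenfunctions of integrable systems, Wu and Xiao \cite{WX} have recently proved lower bounds along such sequences, and have exhibited exact cancellation on a nongeodesic curve.

\section{Proof of Theorem \ref{NODAL}}

We use the classical analytic continuation estimate \cite{DF,Lin,ZPl}. There are a neighborhood $M_\tau$ of $M$ in its complexification and a constant $C_0$ such that every $\phi_j$, $j\ge1$, extends holomorphically to $M_\tau$, with
\begin{equation}\label{EXT}
\sup_{M_\tau}|\phi_j^\C|\le e^{C_0\lambda_j}.
\end{equation}
This is analytic elliptic regularity for the harmonic function $e^{\lambda_jt}\phi_j(x)$ on $M\times(-1,1)$.

\begin{lem}\label{ONEVAR}
Let $f$ be holomorphic, with $|f|\le1$, near $\{|z|\le5\}\subset\C$. Then for every $s\in[-1,1]$,
$$\#\{t\in[-1,1]:f(t)=0\}+\int_{-1}^1\log\frac1{|f(t)|}\,dt\le C\log\frac1{|f(s)|},$$
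where $C$ is an absolute constant.
\end{lem}

\begin{proof}
We may assume $f(s)\ne0$. Translate $s$ to $0$, so that $f$ is defined near $\{|z|\le4\}$ and the interval lies in $[-2,2]$. Let $a_1,\dots,a_n$ be the zeros in $\{|z|\le3\}$, with multiplicity, and write
$$f=q\,b_1\cdots b_n,\qquad b_k(z)=\frac{4(z-a_k)}{16-\bar a_kz}.$$
Since $|b_k|=1$ on $|z|=4$, the maximum principle gives $|q|\le1$. Thus $v=\log(1/|q|)$ is nonnegative and harmonic on $\{|z|<3\}$, and
$$\log\frac1{|f(0)|}\ge v(0)+n\log\frac43.$$
This bounds $n$ and $v(0)$. On $[-2,2]$ we have $v\le5v(0)$ by Harnack's inequality, and $|b_k(t)|\ge|t-\operatorname{Re}a_k|/6$. Hence the integral is at most $C(v(0)+n)$.
\end{proof}

\begin{lem}\label{CUBE}
Let $F$ be holomorphic, with $|F|\le1$, near the polydisc $\{\max_i|z_i|\le5\}\subset\C^d$, and real on $Q=[-1,1]^d$. Then for every $s\in Q$,
$$\hcal^{d-1}(Q\cap\{F=0\})+\int_Q\log\frac1{|F|}\le C_d\log\frac1{|F(s)|}.$$
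\end{lem}

\begin{proof}
Assume $d\ge2$ and $L=\log(1/|F(s)|)<\infty$. Applying Lemma \ref{ONEVAR} in one variable after another shows that the integrals of $\log(1/|F|)$ over $Q$, and over each slice $Q_i=Q\cap\{x_i=s_i\}$, are at most $C_dL$.

Let $Z=Q\cap\{F=0\}$. For $x\in Q_i$, let $N_i(x)$ be the number of points of $Z$ on the line through $x$ parallel to the $i$th axis. Lemma \ref{ONEVAR} gives $N_i(x)\le C\log(1/|F(x)|)$, so $\int_{Q_i}N_i\le C_dL$.

Every zero has finite order, so $Z$ is covered by the countably many smooth hypersurfaces $\{\partial^\beta F=0,\ \nabla\partial^\beta F\ne0\}$. A unit normal $n$ satisfies $\sum_i|n_i|\ge1$, and $|n_i|$ is the Jacobian of the projection along the $i$th axis. By the area formula,
$$\hcal^{d-1}(Z)\le\sum_i\int_Z|n_i|\,d\hcal^{d-1}=\sum_i\int_{Q_i}N_i\le C_dL.$$
\end{proof}

We now prove the theorem. Choose finitely many analytic parametrizations $\alpha_i:Q\to H$ such that the open sets $U_i=\alpha_i(\operatorname{int}Q)$ cover $K$ and have connected union. This is possible because $H$ is connected. By using small enough coordinate cubes, we arrange that each $\alpha_i$ extends holomorphically near the polydisc, with values in $M_\tau$. By \eqref{EXT}, Lemma \ref{CUBE} applies to $F_i=e^{-C_0\lambda_j}\phi_j^\C\circ\alpha_i$. Put $L_i=\min_Q\log(1/|F_i|)$.

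The hypothesis gives $L_i\le(C_0+a)\lambda_j$ for some $i$. If $U_i$ meets $U_k$, then $\alpha_i^{-1}(U_k)$ has a fixed positive volume. By the integral bound of Lemma \ref{CUBE}, it contains a point where $\log(1/|F_i|)\le CL_i$, and so $L_k\le CL_i$. After finitely many such steps we have $L_k\le C(1+a)\lambda_j$ for every $k$. Since the $\alpha_k$ are Lipschitz, summing the zero set bounds of Lemma \ref{CUBE} proves Theorem \ref{NODAL}.\qed

\section{Background on flowouts and defect measures}

From now on $g$ and the hypersurface $H$ are only assumed smooth.

\subsection{Flowouts and flux}\label{FLOWSECT}

In \cite{TZ13,TZ21}, where $H$ is compact, the time $t$ in \eqref{SYM} runs over the successive forward and backward return times to $H$. This gives the same notion of asymmetry. Indeed, the geodesics tangent to $H$ somewhere form a null set, by counting dimensions, and any other geodesic meets $H$ at a discrete set of times. Note also that the set of symmetric covectors is Borel: it is the projection of a locally closed, hence $\sigma$-compact, set of pairs $(t,\rho)$.

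Extend $G^t$ to $T^*M$ as the Hamilton flow of $\frac12|\xi|^2$, and extend $r_H$ homogeneously. Let $\Sigma$ be the cone in $T^*M\setminus0$ over $S^*_HM\setminus S^*H$, and $\Sa\subset\Sigma$ the cone over the covectors that are not symmetric. Then
$$W=\bigcup_{t\in\R}G^t(\Sa)$$
is the cone over $\FLa(H)$. Dilating a covector only rescales time, so
\begin{equation}\label{NORETURN}
\rho\in\Sa,\quad G^t\rho\in\Sigma,\quad G^tr_H\rho=r_HG^t\rho\quad\Longrightarrow\quad t=0.
\end{equation}

Let $\Phi^t=G^t\times G^t$ on $T^*M\times T^*M$, with generator $\Xi$. For $I\subset\R$ we write $\Phi^I\Lambda=\bigcup_{t\in I}\Phi^t\Lambda$. The hypersurface
$$Y=\Sigma\times T^*M$$
is transverse to $\Xi$. Each of its points therefore lies in a flow box $\Phi^{(-\ep,\ep)}Y_0\simeq(-\ep,\ep)\times Y_0$, with $Y_0\subset Y$ open.

In such a box, a finite $\Phi^t$-invariant measure $\nu$ is invariant under translation in $t$, so it has the form $dt\,d\nu_Y$. The local measures $\nu_Y$ agree on overlaps and define a measure on $Y$, the {\it flux} of $\nu$. For a Borel set $\Lambda\subset Y$, the flowout $\Phi^\R\Lambda$ is a countable union of time translates of sets $\Phi^{(-\ep,\ep)}(\Lambda\cap Y_0)$. Hence it is Borel, and
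\begin{equation}\label{NULL}
\nu_Y(\Lambda)=0\quad\Longleftrightarrow\quad\nu(\Phi^\R\Lambda)=0.
\end{equation}

\subsection{Semiclassical calculus}

We use the symbol calculus of semiclassical pseudodifferential operators on a compact manifold. The principal symbol of $B$ is $\sigma(B)$, and $\Psi_h^{\rm comp}$ is the class of compactly microlocalized operators. We need two standard facts \cite[Chapters 5 and 14]{Zw}.

\medskip\noindent
(A) If $f\in C_c^\infty(\R)$, then $f(-h^2\Delta)\in\Psi_h^{\rm comp}(M)$, with symbol $f(|\xi|^2)$. Every $B\in\Psi_h^{\rm comp}(M)$ is uniformly bounded on $L^2$ and satisfies
$$h^m\Tr B\to(2\pi)^{-m}\int_{T^*M}\sigma(B)\,dx\,d\xi,\qquad\sup_x\|B(x,\cdot)\|^2_{L^2(M)}=O(h^{-m}).$$
The bound on the kernel $B(x,y)$ is Plancherel's formula in local coordinates.

\medskip\noindent
(B) Let $v_h$ be a bounded sequence in $L^2$ of a compact manifold, with $v_h=B_0v_h$ for some $B_0\in\Psi_h^{\rm comp}$. Along a subsequence it has a {\it defect measure}: a finite, positive, compactly supported measure $\nu$ on the cotangent bundle such that
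$$\langle Bv_h,v_h\rangle\to\int\sigma(B)\,d\nu$$
for every semiclassical pseudodifferential or differential operator $B$. If $Pv_h=0$ for such an operator $P=P^*$, then $\nu$ is supported in $\{\sigma(P)=0\}$ and is invariant under the Hamilton flow of $\sigma(P)$. (Test against $BP$ and $\frac ih[P,B]$.)

\medskip
On $M\times M$ we follow the usual convention for kernels, and identify the covector $\xi\,dx-\eta\,dy$ with the pair $((x,\xi),(y,\eta))\in T^*M\times T^*M$. The operator
$$P=\tfrac12h^2(\Delta_y-\Delta_x)$$
then has symbol $\frac12(|\xi|^2-|\eta|^2)$ and Hamilton flow $\Phi^t$.

\section{Proof of Theorem \ref{CONTROL}}

\subsection{The projection kernel}

Let $\theta$ be the limit in the theorem, which exists by monotonicity. Choose integers $X_k\to\infty$ such that the sets
$$J_k=\{j<X_k:\|\phi_j\|_{L^2(H)}<1/k\}$$
satisfy $\#J_k/X_k\to\theta$. Put $h=h_k=1/\lambda_{X_k}$ and
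$$u_h(x,y)=h^{m/2}\sum_{j\in J_k}\phi_j(x)\phi_j(y).$$
By Weyl's law, $h^mX_k\to\omega:=(2\pi)^{-m}\vol\{|\xi|\le1\}$. By orthonormality,
\begin{equation}\label{NORMS}
\|u_h\|^2_{L^2(M\times M)}=h^m\#J_k\to\omega\theta,\qquad\|u_h\|^2_{L^2(H\times M)}\le\frac{h^m\#J_k}{k^2}\to0.
\end{equation}

Let $f\in C_c^\infty(\R;[0,1])$ equal $1$ on $[0,1]$, and set $E=f(-h^2\Delta)$. Then $E\phi_j=\phi_j$ for $j\in J_k$, so $(E\otimes E)u_h=u_h$. Also $Pu_h=0$. By (B) we may pass to a subsequence along which $u_h$ has a defect measure $\nu$. It is $\Phi^t$-invariant and supported in $\{|\xi|=|\eta|\}$.

For every semiclassical differential operator $B$ on $M\times M$,
\begin{equation}\label{SLICE}
\sup_{x\in M}\|(Bu_h)(x,\cdot)\|_{L^2(M)}=O(1).
\end{equation}
It suffices to check this for $B=B_1\otimes B_2$. In that case the boundedness of $B_2E$, Bessel's inequality and (A) give
$$\|(Bu_h)(x,\cdot)\|^2\le Ch^m\sum_{j\in J_k}|B_1E\phi_j(x)|^2\le Ch^m\|(B_1E)(x,\cdot)\|^2=O(1).$$

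\subsection{Reflection invariance of the flux}

\begin{lem}\label{REFLECT}
The flux $\nu_Y$ is invariant under $R(\rho,\rho')=(r_H\rho,\rho')$.
\end{lem}

\begin{proof}
Use Fermi coordinates $x=(x',x_m)$ on a patch in which $H=\{x_m=0\}$, so that $|\xi|^2=\xi_m^2+q(x,\xi')$, and any local coordinates $y$ on the second factor. We claim that
\begin{equation}\label{BALANCE}
\int_{\{x_m>0\}}\Xi a\,d\nu=0
\end{equation}
for every smooth function $a=a(x,\xi',y,\eta)$ that is independent of $\xi_m$ and vanishes for $(x,y)$ outside a compact subset of the patch.

Since $\nu$ has compact support, Weierstrass approximation in $C^1$ reduces the claim to the case where $a$ is a polynomial in $(\xi',\eta)$. Then $A=a(x,hD_{x'},y,-hD_y)$ is a differential operator with symbol $a$, and it involves no derivative in $x_m$. As $Pu_h=0$, Green's formula gives
\begin{multline*}
\frac2h\langle[P,A]u_h,u_h\rangle_{L^2(x_m>0)}\\
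=\langle h\partial_{x_m}Au_h,u_h\rangle_{L^2(H\times M)}-\langle u_h,A^*h\partial_{x_m}u_h\rangle_{L^2(H\times M)},
\end{multline*}
where $A^*$ is the formal adjoint of $A$ on $H\times M$. By \eqref{SLICE} the right side is $O(\|u_h\|_{L^2(H\times M)})$, which tends to zero by \eqref{NORMS}.

The operator $B=\frac ih[P,A]$ is a semiclassical differential operator with symbol $\Xi a$. Let $\chi\in C^\infty(\R;[0,1])$ vanish on $(-\infty,0]$ and equal $1$ on $[1,\infty)$. By \eqref{SLICE} again, uniformly in $h$,
$$\langle Bu_h,u_h\rangle_{L^2(x_m>0)}=\langle\chi(x_m/\ep)Bu_h,u_h\rangle_{L^2(M\times M)}+O(\ep).$$
Letting $h\to0$ gives $\int\chi(x_m/\ep)\,\Xi a\,d\nu=O(\ep)$. Letting $\ep\to0$ proves \eqref{BALANCE}.

Now fix $z_+\in Y\cap\{|\xi|=|\eta|\}$ with $\xi_m>0$, and let $z_-=Rz_+$. Choose disjoint flow boxes about $z_\pm$ in which $\pm\xi_m>0$. Let $a$ be supported in a small neighborhood of the common value of $(x,\xi',y,\eta)$ at $z_\pm$. On $\{|\xi|=|\eta|\}$ we have
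\begin{equation}\label{SHEETS}
\xi_m=\pm\big(|\eta|^2-q(x,\xi')\big)^{1/2},
\end{equation}
so the support of $a$ meets this set in a compact subset of the union of the two boxes.

Since $\Xi x_m=\xi_m$, the condition $x_m>0$ means $t>0$ in the box about $z_+$ and $t<0$ in the box about $z_-$. In both boxes $\Xi=\partial_t$ and $d\nu=dt\,d\nu_Y$. Integrating in $t$ turns \eqref{BALANCE} into
$$\int_{Y\cap\{\xi_m>0\}}a\,d\nu_Y=\int_{Y\cap\{\xi_m<0\}}a\,d\nu_Y.$$
Near $z_\pm$, the measure $\nu_Y$ is carried by the two graphs \eqref{SHEETS} over the variables $(x',\xi',y,\eta)$. The map $R$ exchanges the graphs and fixes these variables, and $a|_{x_m=0}$ is an arbitrary test function of them with small support. Thus $R_*\nu_Y=\nu_Y$ near $z_\pm$, which proves the lemma.
\end{proof}

\subsection{Recurrence}

\begin{lem}\label{NOMASS}
The set $D_W=\{(\rho,\rho):\rho\in W\}$ has $\nu$-measure zero.
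\end{lem}

\begin{proof}
Let $\Lambda=\{(\rho,\rho):\rho\in\Sa\}\subset Y$, so that $D_W=\Phi^\R\Lambda$. Each orbit of $\Phi^t$ meets $R\Lambda$ at no more than one time. Indeed, if $\Phi^t(r_H\rho,\rho)=(r_H\rho',\rho')$ with $\rho,\rho'\in\Sa$, then $G^t\rho=\rho'\in\Sigma$ and $G^tr_H\rho=r_HG^t\rho$, so $t=0$ by \eqref{NORETURN}.

The sets $\Phi^{[n,n+1)}(R\Lambda)$, $n\in\Z$, are therefore pairwise disjoint. They have equal measure and $\nu$ is finite, so they are all null. By \eqref{NULL}, $\nu_Y(R\Lambda)=0$. Lemma \ref{REFLECT} gives $\nu_Y(\Lambda)=0$, and then \eqref{NULL} gives $\nu(D_W)=0$.
\end{proof}

\subsection{Completion of the proof}

We compare $u_h$ with the normalized kernel of $E$,
$$e_h(x,y)=h^{m/2}\sum_jf(h^2\lambda_j^2)\phi_j(x)\phi_j(y).$$
Since $f=1$ on $[0,1]$, we have $\langle u_h,e_h\rangle=h^m\#J_k\to\omega\theta$.

The sequence $e_h$ is bounded, because $\|e_h\|^2=h^m\Tr E^2$. It is fixed by $\tilde E\otimes\tilde E$, where $\tilde E=\tilde f(-h^2\Delta)$ and $\tilde f\in C_c^\infty(\R)$ equals $1$ on the support of $f$. So along a further subsequence it has a defect measure $\kappa$.

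To identify $\kappa$, let $B_1,B_2\in\Psi_h^{\rm comp}(M)$ have symbols $b_1,b_2$, and let $B_2^{\mathsf T}$ be the transpose of $B_2$. The operator $B_1\otimes B_2^{\mathsf T}$ has symbol $b_1(\rho)b_2(\rho')$ and takes the kernel of $E$ to that of $B_1EB_2$. By (A),
$$\int b_1(\rho)b_2(\rho')\,d\kappa=\lim h^m\Tr(B_1EB_2E)=(2\pi)^{-m}\int_{T^*M}b_1b_2\,f(|\xi|^2)^2\,dx\,d\xi.$$
Thus $\kappa$ is the measure $(2\pi)^{-m}f(|\xi|^2)^2\,dx\,d\xi$ placed on the diagonal of $T^*M\times T^*M$.

Let $b\in C_c^\infty(T^*M\times T^*M)$ be real, and let $B$ be a self-adjoint quantization of $b$. Write
$$\langle u_h,e_h\rangle=\langle Bu_h,e_h\rangle+\langle u_h,(1-B)e_h\rangle.$$
Applying the Cauchy--Schwarz inequality and letting $h\to0$, we get
$$\omega\theta\le\|b\|_{L^2(\nu)}\|1\|_{L^2(\kappa)}+(\omega\theta)^{1/2}\|1-b\|_{L^2(\kappa)}.$$
Now let $b$ tend to the indicator function of $D_W$ in $L^2(\nu+\kappa)$. The first term tends to zero by Lemma \ref{NOMASS}, and it follows that
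$$\omega\theta\le\kappa\big((T^*M\times T^*M)\setminus D_W\big)=(2\pi)^{-m}\int_{T^*M\setminus W}f(|\xi|^2)^2\,dx\,d\xi.$$
Finally, let $f$ decrease to the indicator function of $[0,1]$. Since $W$ is the cone over $\FLa(H)$, the right side tends to $\omega\,(1-\mu_L(\FLa(H)))$. This proves Theorem \ref{CONTROL}.\qed

\end{document}
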